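\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}

\title{Harnesses, linear regressions and the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify Hammersley's harnesses on $\Zd$, $d\ge2$, that have a moment of some order $p>1$. Each of them is a harmonic function plus a random multiple of the Gaussian free field. No stationarity, Markov property or condition on conditional variances is assumed. For $d\ge3$ the statement fails when $p=1$.
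\end{abstract}

\section{Introduction}

Hammersley \cite{H} proposed harnesses as a multidimensional version of martingales. They are random fields whose conditional mean at a site, given all other sites, is an average of the neighbouring values. Williams \cite{W} constructed Gaussian harnesses on $\Zd$, and Kingman \cite{K85,K86} constructed families with linear regressions that are only required to be integrable; see also \cite{FN}. On the line there are many harnesses, among them all integrable L\'evy processes \cite{MY}. Even the additional requirement of quadratic conditional variances \cite{B01,BMW} leaves a five-parameter family, a large part of which Bryc and Weso{\l}owski \cite{BW} built from Askey--Wilson laws. To single out Brownian motion, Williams had to assume continuous paths (see \cite{MY}).

This paper determines the harnesses in Hammersley's original setting of two or more dimensions. The L\'evy and Askey--Wilson processes have no counterparts there. Linear regression and a moment of order $p>1$ force the field to be conditionally Gaussian. As far as we know, this was not known even for fields with moments of all orders.

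There are two groups of related results. Bryc and Pluci\'nska \cite{BP} (see also \cite{B95}) characterized infinite Gaussian sequences by linear regressions together with constant conditional variances. The continuum Gaussian free field has been characterized by a domain Markov property together with invariance properties \cite{BPR,BPR2,AP}, and by a martingale decomposition with deterministic conditional variances and bounds on fourth moments \cite{AW}. All of these assume something about the conditional law beyond its mean. Here the existence of conditional variances is part of the conclusion, and it is the main difficulty. Once it is settled, we finish by adapting the method of \cite{BP}.

The rest of this section gives the definitions and states the two main theorems. Section \ref{S:cube} shows that a harness in a large cube is almost isotropic. Section \ref{S:lattice} deduces both theorems from the estimates in a cube. Section \ref{S:L1} gives a counterexample with $p=1$, and Section \ref{S:end} discusses quadratic harnesses and the cases left open. The facts we need about random walks are in the Appendix.

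\subsection{Harnesses on the lattice}

Throughout, $d\ge2$. Let $Q_n(x)=\{y\in\Zd:|y-x|_\infty\le n\}$ and $Q_n=Q_n(0)$. Fix a probability measure $\kappa$ on some $Q_r$ such that
\begin{equation}\label{kappa}
\kappa(0)=0,\qquad \kappa(\pm e_i)>0\quad(1\le i\le d),\qquad \sum_x x\,\kappa(x)=0 .
\end{equation}
The basic example is $\kappa(\pm e_i)=1/(2d)$. We call $\kappa$ symmetric if $\kappa(x)=\kappa(-x)$ for all $x$. Put
\[
(Pf)(x)=\sum_y\kappa(y-x)f(y),\qquad L=I-P,\qquad \langle f,g\rangle=\sum_xf(x)g(x).
\]
For a random field $X=(X_x)_{x\in\Zd}$ we always write $Y=LX$.

The field $X$ is a \emph{harness} if its values are integrable and, with $\F_A=\sigma(X_y:y\in A)$,
\begin{equation}\label{harness}
\E(Y_x\mid\F_{\{x\}^c})=0
\end{equation}
for all $x$. It is a \emph{difference harness} if its increments are integrable and (\ref{harness}) holds with $\F_A=\sigma(X_y-X_z:y,z\in A)$. The second notion is the natural one in the plane. We treat the two together, and $\T=\bigcap_n\F_{Q_n^c}$ denotes the corresponding tail $\sigma$-field.

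Let $G_D(x,y)$ be the expected number of visits to $y$ made by the $\kappa$-random walk from $x$ before it leaves $D$. For symmetric $\kappa$, the \emph{Gaussian free field} $\Gamma$ is the limit in law of the centered Gaussian fields with covariances $G_{Q_n}$. When $d=2$ only the increments converge, and only the increments of $\Gamma$ are defined.

\begin{theorem}\label{T1}
Let $X$ be a harness or a difference harness on $\Zd$, $d\ge2$, such that $\E|Y_0|^p<\infty$ for some $p>1$.
\begin{enumerate}
\item[(i)] Suppose that $\kappa$ is symmetric. Then there are a $\T$-measurable random variable $\sigma\ge0$ and a $\T$-measurable random function $h$ with $Lh=0$ such that, conditionally on $\T$, the field $X$ has the law of
\[
h+\sigma\Gamma .
\]
For a difference harness this is a statement about increments. For a harness it is a statement about values, and in that case $\sigma=0$ if $d=2$.
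\item[(ii)] If $\kappa$ is not symmetric, then $LX=0$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
The converse holds. The variable $(L\Gamma)_x$ is uncorrelated with the values (or increments) of $\Gamma$ off $x$, so it is independent of them. Hence $h+\sigma\Gamma$ satisfies (\ref{harness}) whenever $Lh=0$ and $(h,\sigma)$ is integrable and independent of $\Gamma$.
\end{remark}

\begin{remark}
For $d\ge3$ and every $\kappa$, the theorem is false with $p=1$ (Proposition \ref{P:L1}). Kingman \cite{K85} showed that unsymmetrical linear regressions are possible for variables with finite means. Part (ii) says that for centered kernels on $\Zd$ no such example has a moment of order greater than one.
\end{remark}

\begin{remark}
Part (i) is false for $d=1$, whatever moments are assumed. Every two-sided random walk with integrable steps is a difference harness on $\mathbb Z$. The processes of \cite{BW} that live on $(0,\infty)$, sampled at the integers, give harnesses on a half-line with compactly supported marginals.
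\end{remark}

\subsection{A Harnack inequality for harnesses}

For a square-integrable harness with symmetric $\kappa$, a short computation shows that $\E Y_x^2$ does not depend on $x$; see (\ref{edge}). There is no such identity for other moments. The following inequality takes its place. By a half-space we mean a set $\{x:x_1\ge n\}$ or $\{x:x_1\le n\}$.

\begin{theorem}\label{T2}
Let $\kappa$ be symmetric and $1<p<2$. There is a constant $C=C(\kappa,p)$ such that, whenever (\ref{harness}) holds at all sites of a half-space $\HH$,
\[
\|Y_x\|_p\le C\,\|Y_y\|_p\qquad\text{for all }x,y\in\HH .
\]
\end{theorem}

The constant does not depend on the distance between $x$ and $y$. This lets us bound conditional moments at a given site by a quantity that is determined at infinity.

\section{The case of a cube}\label{S:cube}

For a finite set $D$ put
\[
Z^D_x=\sum_yG_D(x,y)Y_y .
\]
In this section $1<p<2$, $R$ is a large integer, and $\Lambda=Q_{3R}$. We assume only that $Y_x\in L^p$ and that (\ref{harness}) holds for $x\in\Lambda$. We write $Z=Z^\Lambda$ and $S(u)=\langle u,Z\rangle$.

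For $K\ge1$, let $\U_K$ be the set of functions $u$ supported in $Q_R$ with $\|u\|_\infty\le KR^{-d/2-1}$. Put
\[
u_0=R^{-d/2-1}1_{Q_R},\qquad S_0=S(u_0),\qquad a=\|S_0\|_p .
\]
The constants $c,C>0$ and the meaning of ``large $R$'' depend only on $\kappa$, $p$ and $K$. For symmetric $\kappa$, the formula $|u|^2=\langle u,G_\Lambda u\rangle$ defines a Hilbert norm, and $c\le|u_0|\le C$ by Lemma \ref{L:RW}.

\begin{proposition}\label{P:iso}
Let $\kappa$ be symmetric and $\gamma=(p-1)/4$. If $u\in\U_K$ and $|u|=|u_0|$, then
\[
\bigl|\,\E|S(u)|^p-a^p\bigr|\le CR^{-\gamma}a^p .
\]
\end{proposition}

The proof, given at the end of this section, imitates Gaussian integration by parts, as in Stein's method. Second moments have to be truncated. We truncate with monotone functions of $Z$, because their increments can be controlled by (\ref{harness}) alone. None of the lemmas in this section assumes that $\kappa$ is symmetric.

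\subsection{Regressions in a finite set}

The function $Z^D$ vanishes outside $D$ and satisfies $LZ^D=Y$ on $D$. By the maximum principle,
\begin{equation}\label{ZD}
Z^D_x=\sum_{y\notin D}\omega_D(x,y)(X_x-X_y),
\end{equation}
where $\omega_D(x,\cdot)$ is the exit distribution of the walk from $D$. In particular, $Z^D_x$ is $\F_{D^c\cup\{x\}}$-measurable.

\begin{lemma}\label{L:local}
Suppose that (\ref{harness}) holds on a finite set $D$, and let $v\neq0$ be supported in $D$.
\begin{enumerate}
\item[(i)] For $x\in D$, $\ \E\bigl(\langle v,Y\rangle\mid\F_{D^c\cup\{x\}}\bigr)=v(x)Z^D_x/G_D(x,x)$.
\item[(ii)] If $D$ is a cube and $v'$ is supported in $D$, then $\|\langle v',Y\rangle\|_s\le C'\|\langle v,Y\rangle\|_s$ for all $s\ge1$, with $C'$ depending only on $\kappa,D,v,v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $v-v(x)G_D(x,\cdot)/G_D(x,x)$ is supported in $D\setminus\{x\}$, so its pairing with $Y$ has conditional mean zero. This gives (i).

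For (ii), choose $x$ with $v(x)\ne0$. By (i), $\|Z^D_x\|_s$ is bounded by a multiple of $\|\langle v,Y\rangle\|_s$. Since $G_D(x,\cdot)>0$ on $D$, part (i) applied to $G_D(x,\cdot)$ bounds every $\|Z^D_y\|_s$ by a multiple of $\|Z^D_x\|_s$. Finally, $Y=LZ^D$ on $D$.
\end{proof}

For sites $j\ne k$ put $b_{jk}=Y_k+\kappa(j-k)Y_j$. This combination of increments does not involve $X_j$, so it is $\F_{\{j\}^c}$-measurable. Moreover,
\begin{equation}\label{edge}
Y_jb_{jk}-Y_kb_{kj}=\kappa(j-k)Y_j^2-\kappa(k-j)Y_k^2 .
\end{equation}

\subsection{Monotone functions and a maximal inequality}

For $j\in\Lambda$ let $Z^{(j)}=Z-Y_j\delta_j$. This is $Z$ with the value at $j$ replaced by $(PZ)_j$, so it is $\F_{\{j\}^c}$-measurable. Call a Borel function $f$ on $\mathbb R^\Lambda$ \emph{admissible} if $f(z)/(1+\|z\|_\infty^{p-1})$ is bounded. For such $f$, (\ref{harness}) gives $\E[Y_jf(Z^{(j)})]=0$, that is,
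\begin{equation}\label{basic}
\E[Y_jf(Z)]=\E\bigl[Y_j\bigl(f(Z)-f(Z^{(j)})\bigr)\bigr].
\end{equation}
The integrand on the right is nonnegative if $f$ is nondecreasing in the $j$th coordinate. It is nonpositive if $f$ is nonincreasing in that coordinate.

\begin{lemma}\label{L:mono}
Let $f$ be admissible, and either nondecreasing in all coordinates or nonincreasing in all coordinates. Then
\[
\sum_{j\in Q_{2R}}\E\bigl[|Y_j|\,|f(Z)-f(Z^{(j)})|\bigr]\le CR^{d/2-1}\,\E|S_0f(Z)| .
\]
\end{lemma}

\begin{proof}
We have $S_0=\sum_{j\in\Lambda}w_jY_j$ with $w_j=\sum_xu_0(x)G_\Lambda(x,j)\ge0$. By Lemma \ref{L:RW}, $w_j\ge cR^{1-d/2}$ on $Q_{2R}$. Multiply (\ref{basic}) by $w_j$ and sum over $j\in\Lambda$. All the integrands on the right have the same sign.
\end{proof}

The next lemma is a version of Doob's maximal inequality. It is the only step of this section that needs $d\ge2$.

\begin{lemma}\label{L:Doob}
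$\bigl\|\max_{j\in Q_{2R}}|Z_j|\bigr\|_p\le CR^{d/2-1}(\log R)^2\,a$.
\end{lemma}

\begin{proof}
Let $M=\max_{j\in Q_{2R}}\max\{Z_j,0\}$ and $t>0$. Let $n(z)$ be the number of $j\in Q_{2R}$ with $z_j>t$. Define
\[
f(z)=\sum_{i=1}^{n(z)}\frac1i,\qquad
f_j(z)=\begin{cases}1/n(z),&z_j>t,\\0,&z_j\le t,\end{cases}\qquad j\in Q_{2R}.
\]
The function $f_j$ is nonincreasing in $z_k$ for $k\ne j$, so $\E[Y_kf_j(Z)]\le0$ for such $k\in\Lambda$. The difference $f-f_j$ does not depend on $z_j$, so $\E[Y_jf_j(Z)]=\E[Y_jf(Z)]\ge0$. Since $Z_j=\sum_kG_\Lambda(j,k)Y_k$, Lemma \ref{L:RW} gives
\[
\E[Z_jf_j(Z)]\le G_\Lambda(j,j)\,\E[Y_jf(Z)]\le C\log R\ \E[Y_jf(Z)] .
\]
Now sum over $j\in Q_{2R}$. We have $\sum_jZ_jf_j(Z)\ge t1_{\{M>t\}}$. Also, $f$ is nondecreasing and $0\le f(Z)\le C(\log R)1_{\{M>t\}}$. By (\ref{basic}) and Lemma \ref{L:mono},
\[
t\,\PP(M>t)\le CR^{d/2-1}(\log R)^2\,\E\bigl[|S_0|;M>t\bigr].
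\]
Multiplying by $pt^{p-2}$ and integrating over $t>0$ gives
\[
\E M^p\le CR^{d/2-1}(\log R)^2\,\E[|S_0|M^{p-1}].
\]
As $M\in L^p$, H\"older's inequality gives the required bound for $M$. The same argument applies to $-Z$.
\end{proof}

\subsection{Truncated variances}

If $a=0$, then $Z=0$ on $Q_{2R}$ by Lemma \ref{L:Doob}, and Proposition \ref{P:iso} is trivial. Assume from now on that $a>0$. Put
\[
\eta=R^{-1/4},\qquad\lambda=R^{(1-d)/2},\qquad
N^\pm(z)=\max\Bigl\{\eta a,\ \pm\eta\langle u_0,z\rangle,\ \lambda\max_{j\in Q_{2R}}(\pm z_j)\Bigr\}.
\]
The function $N^+$ is nondecreasing and $N^-$ is nonincreasing. Let $N$ and $N_j$ be the values of $\max\{N^+,N^-\}$ at $Z$ and at $Z^{(j)}$, respectively. By Lemma \ref{L:Doob},
\begin{equation}\label{Nsmall}
\|N\|_p\le2\eta a+CR^{-1/2}(\log R)^2a\le C\eta a .
\end{equation}
We will also use the pointwise bounds
\begin{equation}\label{point}
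|Y_j|\le2N/\lambda\quad(j\in Q_{2R-r}),\qquad \|u\|_\infty/\lambda\le KR^{-3/2}\quad(u\in\U_K).
\end{equation}

\begin{lemma}\label{L:sums}
We have
\begin{align}
\sum_{j\in Q_{2R}}\E\bigl[|Y_j|\,|N^{p-1}-N_j^{p-1}|\bigr]&\le CR^{d/2-1}\eta^{p-1}a^p,\label{sumA}\\
\sum_{j\in Q_R}\E\bigl[Y_j^2N^{p-2}\bigr]&\le CR^d\eta^{p-2}a^p.\label{sumB}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{sumA}), apply Lemma \ref{L:mono} to $(N^+)^{p-1}$ and to $(N^-)^{p-1}$, add the results, and use H\"older's inequality and (\ref{Nsmall}).

For (\ref{sumB}), let $\chi(s)=|s|^{p-1}\operatorname{sgn}s$ and $f(z)=\chi(\langle u_0,z\rangle)$. Let $j\in Q_R$. Replacing $Z$ by $Z^{(j)}$ moves $S_0$ by the distance $R^{-d/2-1}|Y_j|$, which is at most $2N$ by (\ref{point}). Both values therefore lie in $[-3N/\eta,3N/\eta]$, where $\chi'\ge c(N/\eta)^{p-2}$. Hence
\[
|Y_j|\,|f(Z)-f(Z^{(j)})|\ge cR^{-d/2-1}\eta^{2-p}\,Y_j^2N^{p-2}.
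\]
By Lemma \ref{L:mono}, the expectations of the left-hand sides sum to at most $CR^{d/2-1}a^p$.
\end{proof}

For $n>0$ let $\Psi(s,n)=(s^2+n^2)^{p/2}/p$, and denote partial derivatives by subscripts. By homogeneity, and because $p<2$, the derivatives of $\Psi$ of order $m=2,3$ are bounded by $Cn^{p-m}$. In particular,
\begin{equation}\label{Lip}
|\Psi_s(s,n)-\Psi_s(s,n')|+\min\{n,n'\}\,|\Psi_{ss}(s,n)-\Psi_{ss}(s,n')|\le C|n^{p-1}-(n')^{p-1}| .
\end{equation}
Given $u\in\U_K$, write $S=S(u)$ and define the \emph{truncated variances}
\[
q_j=\E\bigl[Y_j^2\,\Psi_{ss}(S,N)\bigr],\qquad j\in Q_{2R-r}.
\]
By (\ref{Nsmall}) and (\ref{point}), $0\le q_j\le C\lambda^{-2}a^p$.

\begin{lemma}\label{L:parts}
Let $u,u'\in\U_K$ and $v(j)=\sum_xu'(x)G_\Lambda(x,j)$.
\begin{enumerate}
\item[(i)] We have $|v(j)u(j)|\le CR^{-d}$ and
\[
\Bigl|\E\bigl[S(u')\Psi_s(S,N)\bigr]-\sum_{j\in Q_R}v(j)u(j)q_j\Bigr|\le C\eta^{p-1}a^p .
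\]
\item[(ii)] There are numbers $\varepsilon_j\ge0$, $j\in Q_{2R-r}$, with $\sum_j\varepsilon_j\le CR^{d-1}\eta^pa^p$ such that, for distinct $j,k\in Q_{2R-r}$,
\[
|\kappa(j-k)q_j-\kappa(k-j)q_k|\le\varepsilon_j+\varepsilon_k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S_j=\langle u,Z^{(j)}\rangle=S-u(j)Y_j$.

(i) We have $S(u')=\sum_{j\in\Lambda}v(j)Y_j$, and $|v(j)|\le CR^{1-d/2}$ by Lemma \ref{L:RW}. By (\ref{basic}),
\[
\E[Y_j\Psi_s(S,N)]=\E\bigl[Y_j\bigl(\Psi_s(S,N)-\Psi_s(S_j,N)\bigr)\bigr]+\E\bigl[Y_j\bigl(\Psi_s(S_j,N)-\Psi_s(S_j,N_j)\bigr)\bigr].
\]
We multiply by $v(j)$ and sum. The second term vanishes for $j\notin Q_{2R}$. By (\ref{Lip}) and (\ref{sumA}), its total contribution is at most $C\eta^{p-1}a^p$ in absolute value.

The first term vanishes for $j\notin Q_R$. For $j\in Q_R$, Taylor's formula and (\ref{point}) show that it differs from $u(j)q_j$ by at most
\[
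Cu(j)^2\,\E\bigl[|Y_j|^3N^{p-3}\bigr]\le C|u(j)|R^{-3/2}\,\E\bigl[Y_j^2N^{p-2}\bigr].
\]
By (\ref{sumB}), these errors contribute at most $CR^{-3/2}\eta^{p-2}a^p\le C\eta^{p-1}a^p$.

(ii) Note that $b_{jk}=(LZ^{(j)})_k$. Hence $|b_{jk}|\le2N_j/\lambda$, and $b_{jk}\Psi_{ss}(S_j,N_j)$ is an admissible function of $Z^{(j)}$. Therefore
\[
\E[Y_jb_{jk}\Psi_{ss}(S,N)]=\E\bigl[Y_jb_{jk}\bigl(\Psi_{ss}(S,N)-\Psi_{ss}(S_j,N_j)\bigr)\bigr].
\]
Using (\ref{point}) as well, we have $|b_{jk}|\le4\min\{N,N_j\}/\lambda$. We also have
\[
|\Psi_{ss}(S,N)-\Psi_{ss}(S_j,N)|\le C|u(j)Y_j|N^{p-3}.
\]
Together with (\ref{point}) and (\ref{Lip}), these bounds show that $|\E[Y_jb_{jk}\Psi_{ss}(S,N)]|$ is at most
\[
\varepsilon_j:=CR^{-3/2}1_{Q_R}(j)\,\E\bigl[Y_j^2N^{p-2}\bigr]+C\lambda^{-1}\E\bigl[|Y_j|\,|N^{p-1}-N_j^{p-1}|\bigr].
\]
The inequality in (ii) now follows from (\ref{edge}). By Lemma \ref{L:sums},
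\[
\sum_j\varepsilon_j\le CR^{d-3/2}\eta^{p-2}a^p=CR^{d-1}\eta^pa^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:iso}]
Replacing $u$ by $-u$ if necessary, assume that $\langle u,G_\Lambda u_0\rangle\ge0$. For $0\le\tau\le1$ let
\[
u_\tau=|u_0|\,\frac{(1-\tau)u_0+\tau u}{|(1-\tau)u_0+\tau u|}.
\]
The denominator is at least $|u_0|/\sqrt2$, so $u_\tau$ and its derivative $\dot u_\tau$ belong to $\U_{10K}$.

Apply Lemma \ref{L:parts} to the pair $u_\tau,\dot u_\tau$. Since $|u_\tau|$ is constant,
\[
\sum_jv(j)u_\tau(j)=\langle G_\Lambda\dot u_\tau,u_\tau\rangle=0 .
\]
So in part (i) we may replace $q_j$ by $q_j-\bar q$, where $\bar q$ is the average of the $q_j$ over $Q_R$. The $\ell^1$ Poincar\'e inequality on a cube and part (ii) give
\[
\sum_{j\in Q_R}|q_j-\bar q|\le CR\sum_{\substack{j,k\in Q_R\\|j-k|_1=1}}|q_j-q_k|\le CR^d\eta^pa^p .
\]
Here we used that $\kappa(e_i)=\kappa(-e_i)>0$. Consequently,
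\[
\Bigl|\frac{d}{d\tau}\E\Psi(S(u_\tau),N)\Bigr|=\bigl|\E\bigl[S(\dot u_\tau)\Psi_s(S(u_\tau),N)\bigr]\bigr|\le C\eta^{p-1}a^p .
\]
Integrate over $\tau$. Since $0\le p\Psi(s,n)-|s|^p\le n^p$, the proposition follows from (\ref{Nsmall}).
\end{proof}

\section{Classification on the whole lattice}\label{S:lattice}

We first apply Proposition \ref{P:iso} on all dyadic scales, which gives Theorem \ref{T2}. From that theorem we obtain moments of all orders, and then we identify the conditional laws. The kernel $\kappa$ is symmetric until the proof of Theorem \ref{T1}(ii).

\subsection{Proof of Theorem \ref{T2}}

By the symmetry $x\mapsto-x$ we may take $\HH=\{z:z_1\ge n\}$. We may assume that $Y_y\in L^p$. Then $Y_z\in L^p$ for all $z\in\HH$, by Lemma \ref{L:local}(ii).

Fix a smooth function $\varphi\ne0$ with compact support in $(-1,1)^d$, and let $v_{m,z}=\varphi((\,\cdot-z)/m)$. For large integers $m$, Taylor's formula and a Riemann sum give
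\[
\|Lv_{m,z}\|_\infty\le Cm^{-2},\qquad \langle v_{m,z},Lv_{m,z}\rangle\ge cm^{d-2}.
\]
Put
\[
\nu(m,z)=\frac{\|\langle v_{m,z},Y\rangle\|_p}{\langle v_{m,z},Lv_{m,z}\rangle^{1/2}}.
\]
We claim that if $m$ is large, $Q_{12m}(z)\subset\HH$, $|z'-z|_\infty\le m$ and $m'\in\{m,2m\}$, then
\begin{equation}\label{step}
|\nu(m',z')-\nu(m,z)|\le Cm^{-\gamma}\nu(m,z).
\end{equation}
To prove this, translate $z$ to the origin and take $R=4m$ in Section \ref{S:cube}. Let $v$ be $v_{m,z}$ or $v_{m',z'}$. Then $Lv$ is supported in $Q_R$ and $G_\Lambda Lv=v$. Thus $S(Lv)=\langle v,Y\rangle$ and $|Lv|^2=\langle v,Lv\rangle$. The function $u=|u_0|Lv/|Lv|$ belongs to $\U_K$ for a $K$ that depends only on $\kappa$ and $\varphi$. By Proposition \ref{P:iso}, both $\nu(m,z)$ and $\nu(m',z')$ equal $(1+O(m^{-\gamma}))\,a/|u_0|$. This proves (\ref{step}).

For $x\in\HH$ let $\nu_m(x)=\nu(m,x+12me_1)$. We can pass from $\nu_m(x)$ to $\nu_{2m}(x)$ by twelve shifts by $me_1$ and one doubling of $m$. Hence
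\[
|\nu_{2m}(x)-\nu_m(x)|\le Cm^{-\gamma}\nu_m(x).
\]
These relative errors are summable over dyadic $m$. So there is $m_0=m_0(\kappa,p)$ such that
\[
\tfrac12\nu_{m_0}(x)\le\nu_m(x)\le2\nu_{m_0}(x)\qquad\text{for all }m=2^im_0,\ i\ge0,\ x\in\HH .
\]
For large $m\ge|x-y|_\infty$, (\ref{step}) also gives $\nu_m(x)\le2\nu_m(y)$. Therefore $\nu_{m_0}(x)\le8\nu_{m_0}(y)$.

Finally, the cube $Q_{12m_0}(x+12m_0e_1)$ contains $x$ and lies in $\HH$. By Lemma \ref{L:local}(ii) for this cube, $c\|Y_x\|_p\le\nu_{m_0}(x)\le C\|Y_x\|_p$, with constants independent of $x$. This completes the proof. \qed

\subsection{Integrability}

Let $X$ be as in Theorem \ref{T1}. We may assume that $p<2$. By Theorem \ref{T2}, $\sup_x\|Y_x\|_p<\infty$.

For a finite nonempty set $A$ put
\[
\GG_A=\bigcap_n\F_{A\cup Q_n^c},\qquad g_A=G_{\Zd\setminus A}.
\]
Then $\T\subset\GG_A\subset\F_{\{x\}^c}$ for all $x\notin A$. The function $g_A$ is finite because the walk is irreducible. Define
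\begin{equation}\label{xi}
\xi^A_x=g_A(x,x)\,\E(Y_x\mid\GG_{A\cup\{x\}})\quad(x\notin A),\qquad \xi^A_x=0\quad(x\in A).
\end{equation}
Clearly $\E(\xi^A_x\mid\GG_A)=0$. By Lemma \ref{L:local}(i) with $v=\delta_x$ and the reverse martingale theorem, $\xi^A_x=\lim_nZ^{Q_n\setminus A}_x$ almost surely. The strong Markov property of the walk gives
\[
G_D(x,\cdot)=\frac{G_D(x,y)}{G_D(y,y)}\,G_D(y,\cdot)+G_{D\setminus\{y\}}(x,\cdot),\qquad y\in D.
\]
Passing to the limit, we obtain for $x,y\notin A$
\begin{equation}\label{decomp}
\xi^A_x=\frac{g_A(x,y)}{g_A(y,y)}\,\xi^A_y+\xi^{A\cup\{y\}}_x,\qquad Y_x=(L\xi^A)_x .
\end{equation}

Fix an exponent $p'\in(1,p)$.

\begin{lemma}\label{L:W}
There is a finite $\T$-measurable random variable $W$ such that
\[
\E\bigl(|Y_x|^{p'}\mid\GG_A\bigr)\le W
\]
whenever $x$ lies in a half-space disjoint from $A$.
\end{lemma}

\begin{proof}
The two sequences $(|Y_{\pm ne_1}|^{p'})_{n\ge1}$ are bounded in $L^{p/p'}$. Let $W_\pm$ be weak limits of subsequences. For each $m$, all but finitely many terms are $\F_{Q_m^c}$-measurable. So $W_\pm$ can be taken $\T$-measurable.

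Let $\HH\ni x$ be a half-space disjoint from $A$, say of the form $\{z:z_1\ge l\}$. Let $E\in\GG_A$ have positive probability. Under $\PP(\,\cdot\mid E)$, condition (\ref{harness}) still holds on $\HH$. Theorem \ref{T2} with exponent $p'$ gives
\[
\E\bigl[|Y_x|^{p'};E\bigr]\le C\,\E\bigl[|Y_{ne_1}|^{p'};E\bigr],\qquad n\ge l .
\]
Along the subsequence, the right-hand side tends to $C\E[W_+;E]$. Half-spaces of the other form lead to $W_-$, so $W=C(W_++W_-)$ has the required property.
\end{proof}

Conditioning on an event of $\T$ preserves (\ref{harness}) and the conclusion of Lemma \ref{L:W}. Theorem \ref{T1}(i) concerns the conditional law given $\T$, so it is enough to prove it on each event $\{W\le n\}$. \emph{We therefore assume from now on that $W$ is bounded.}

The tail estimate in the next proof, and the induction on moments in Lemma \ref{L:normal}, follow the method of \cite{BP}; see also \cite{B95}.

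\begin{lemma}\label{L:moments}
For every $n$, $\ \sup_x\E|Y_x|^n<\infty$.
\end{lemma}

\begin{proof}
Fix a site $o$. Put $A=\{o\}$, $x=o-e_1$, $y=o+e_1$, $U=\xi^A_x$ and $V=\xi^A_y$. The constants below may depend on the bound for $W$, but not on $o$.

By symmetry, $g_A(x,x)=g_A(y,y)$. The ratio $\rho=g_A(x,y)/g_A(y,y)$ is the probability that the walk from $x$ visits $y$ before $o$. Since $d\ge2$, we have $0<\rho<1$. By (\ref{decomp}),
\[
V-\rho U=\xi_y^{\{o,x\}},\qquad U-\rho V=\xi_x^{\{o,y\}}.
\]
The site $y$ lies in a half-space disjoint from $\{o,x\}$, and $x$ lies in one disjoint from $\{o,y\}$. So (\ref{xi}), Jensen's inequality and Lemma \ref{L:W} give
\begin{equation}\label{cond}
\E\bigl(|V-\rho U|^{p'}\mid U\bigr)\le C,\qquad\E\bigl(|U-\rho V|^{p'}\mid V\bigr)\le C .
\end{equation}

Let $\epsilon=\min\{\rho/2,1-\rho\}$. If $|U|>t$ and $|V-\rho U|\le\epsilon|U|$, then $\rho t/2<|V|\le|U|$, and so $|U-\rho V|>\epsilon t$. Hence
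\[
\PP(|U|>t)\le\PP(|U|>t,\ |V-\rho U|>\epsilon t)+\PP(|V|>\rho t/2,\ |U-\rho V|>\epsilon t).
\]
The same holds with $U$ and $V$ exchanged. By (\ref{cond}) and the conditional Markov inequality, the function $T(t)=\PP(|U|>t)+\PP(|V|>t)$ satisfies
\[
T(t)\le Ct^{-p'}\,T(\rho t/2),\qquad t>0 .
\]
Iterating, we see that all moments of $U$ are bounded uniformly in $o$.

For $z\ne o$, (\ref{decomp}) shows that $\E(U\mid\GG_{\{o,z\}})$ is a positive multiple of $\xi^A_z$. So the moments of $\xi^A_z$ have bounds that depend only on $z-o$. The lemma follows, since $Y_y=(L\xi^A)_y$ and $y$ is arbitrary.
\end{proof}

\subsection{Conditional laws}

Call the pair $(A,x)$ \emph{free} if $A$ is finite and nonempty and $x$ belongs to the infinite component of $\Zd\setminus A$ in the nearest-neighbour graph. There is exactly one such component, because $d\ge2$.

\begin{lemma}\label{L:var}
There is a $\T$-measurable $\sigma\ge0$, with moments of all orders, such that for every free pair $(A,x)$,
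\[
\E(Y_x^2\mid\GG_A)=\sigma^2,\qquad\E\bigl((\xi^A_x)^2\mid\GG_A\bigr)=\sigma^2g_A(x,x).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:moments}, a subsequence of $(Y_{ne_1}^2)_{n\ge1}$ has a weak limit $\sigma^2$ in $L^2$. As before, the limit is $\T$-measurable.

By (\ref{harness}) and (\ref{edge}), $\E(Y_j^2\mid\GG_A)=\E(Y_k^2\mid\GG_A)$ for nearest neighbours $j,k\notin A$. Thus $\E(Y_x^2\mid\GG_A)=\E(Y_{ne_1}^2\mid\GG_A)$ for all large $n$. Letting $n\to\infty$ gives the first identity, which also shows that $\sigma$ has all moments.

By (\ref{xi}), $\E((\xi^A_x)^2\mid\GG_A)=g_A(x,x)\,\E(Y_x\xi^A_x\mid\GG_A)$. By (\ref{decomp}), the difference $\xi^A_x-Y_x=(P\xi^A)_x$ is $\F_{\{x\}^c}$-measurable. So $\E(Y_x\xi_x^A\mid\GG_A)=\E(Y_x^2\mid\GG_A)$, which gives the second identity.
\end{proof}

\begin{lemma}\label{L:normal}
For every free pair $(A,x)$, the conditional law of $\xi^A_x$ given $\GG_A$ is $N(0,\sigma^2g_A(x,x))$.
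\end{lemma}

\begin{proof}
Define Hermite polynomials by $\sum_nH_n(z;s)\theta^n/n!=e^{\theta z-s\theta^2/2}$. They satisfy
\begin{align}
H_m(\alpha z+z';\alpha^2s+s')&=\sum_i\binom mi\alpha^iH_i(z;s)H_{m-i}(z';s'),\label{add}\\
H_m(z;s)H_l(z;s)&=\sum_ii!\binom mi\binom li s^iH_{m+l-2i}(z;s).\label{lin}
\end{align}
Normal laws are determined by their moments. It is therefore enough to show that
\[
\mu_n(A,x):=\E\bigl(H_n(\xi^A_x;\sigma^2g_A(x,x))\mid\GG_A\bigr)=0
\]
for all $n\ge1$ and all free pairs. This holds for $n=1,2$. Let $n\ge3$, and suppose that it holds for all smaller orders and all free pairs.

Fix a free pair $(A,x)$. Some path from $x$ avoids $A$ and eventually follows the ray $\{me_1:m\ge1\}$. Take $y=-le_1$ with $l$ large. Then $(A,y)$, $(A\cup\{y\},x)$ and $(A\cup\{x\},y)$ are free. Write $g=g_A$ and
\[
U=\xi^A_x,\quad V=\xi^A_y,\quad s=\sigma^2g(x,x),\quad t=\sigma^2g(y,y),\quad\alpha=\frac{g(x,y)}{g(x,x)},\quad\beta=\frac{g(x,y)}{g(y,y)}.
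\]
We have $g(x,y)>0$ and $g_{A\cup\{x\}}(y,y)=(1-\alpha\beta)g(y,y)>0$. Hence $0<\alpha\beta<1$.

By (\ref{decomp}), $V=\alpha U+\xi_y^{A\cup\{x\}}$, and $t=\alpha^2s+\sigma^2g_{A\cup\{x\}}(y,y)$. The corresponding identities hold with $x$ and $y$ exchanged. So (\ref{add}) and the induction hypothesis give, for $m<n$,
\[
\E\bigl(H_m(V;t)\mid\GG_{A\cup\{x\}}\bigr)=\alpha^mH_m(U;s),\qquad
\E\bigl(H_m(U;s)\mid\GG_{A\cup\{y\}}\bigr)=\beta^mH_m(V;t).
\]
For $0<m<n$, compute $\E(H_m(V;t)H_{n-m}(U;s)\mid\GG_A)$ with each of these two formulas. Using (\ref{lin}) and the induction hypothesis again, we get
\[
\alpha^m\bigl(\mu_n(A,x)+1_{\{n=2m\}}m!\,s^m\bigr)=\beta^{n-m}\bigl(\mu_n(A,y)+1_{\{n=2m\}}m!\,t^m\bigr).
\]
The indicator terms cancel because $\alpha s=\beta t$. The cases $m=1$ and $m=2$ now give $(1-\alpha\beta)\mu_n(A,x)=0$, so $\mu_n(A,x)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

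\begin{proof}[Proof of part (i)]
List the sites of a cube $Q$ in lexicographic order as $z_0,\dots,z_l$, and put $A_i=\{z_0,\dots,z_{i-1}\}$. For $i\ge1$ the pair $(A_i,z_i)$ is free, because the ray from $z_i$ in direction $e_1$ avoids $A_i$. The variable $\zeta_i=\xi^{A_i}_{z_i}$ is $\GG_{A_{i+1}}$-measurable. By Lemma \ref{L:normal}, the variables $\zeta_1,\dots,\zeta_l$ are independent and centered normal, conditionally on $\T$.

By (\ref{decomp}), each $\xi^{A_1}_x$ with $x\in Q$ is a nonrandom linear combination of the $\zeta_i$. The same is then true of each $Y_x$ with $Q_r(x)\subset Q$. Since $Q$ is arbitrary, $Y$ is a centered Gaussian field conditionally on $\T$.

Lemma \ref{L:var} gives $\E(Y_j^2\mid\T)=\sigma^2$. For $k\ne j$, the identity $\E(Y_jb_{jk}\mid\T)=0$ gives $\E(Y_jY_k\mid\T)=-\kappa(j-k)\sigma^2$. So the conditional covariance of $Y$ is $\sigma^2L$. It follows that, given $\T$, the field $Z^{Q_n}$ is centered Gaussian with covariance $\sigma^2G_{Q_n}$.

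For a harness put $h_x=\E(X_x\mid\T)$. Then $Lh=\E(Y\mid\T)=0$. By (\ref{ZD}) and the reverse martingale theorem,
\[
Z^{Q_n}_x=X_x-\E(X_x\mid\F_{Q_n^c})\longrightarrow X_x-h_x\qquad\text{almost surely.}
\]
If $d\ge3$, this shows that $X-h$ has the conditional law of $\sigma\Gamma$. If $d=2$, then $G_{Q_n}(x,x)\to\infty$, so the convergence forces $\sigma=0$.

For a difference harness put $h_x=\E(X_x-X_0\mid\T)$. Again $Lh=0$, and in the same way $Z^{Q_n}_x-Z_0^{Q_n}\to X_x-X_0-h_x$. So the increments of $X-h$ have the conditional law of the increments of $\sigma\Gamma$.
\end{proof}

\begin{proof}[Proof of part (ii)]
We may assume that $p<2$. By Lemma \ref{L:local}(ii), all $Y_x$ are in $L^p$. Take $R$ large in Section \ref{S:cube} and suppose that $a>0$. We apply Lemma \ref{L:parts} with $u=u'=u_0$.

Choose $e\in Q_r$ with $\kappa(e)<\kappa(-e)$, and put $\theta=\kappa(e)/\kappa(-e)<1$. Part (ii) of the lemma gives
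\[
q_j\le\theta q_{j+e}+C(\varepsilon_j+\varepsilon_{j+e}),\qquad j,\,j+e\in Q_{2R-r}.
\]
Starting from $j\in Q_R$, we can iterate this $m=\lfloor R/r\rfloor-1$ times. Hence
\[
\sum_{j\in Q_R}q_j\le CR^d\theta^m\lambda^{-2}a^p+C\sum_j\varepsilon_j\le CR^{d-1}a^p .
\]
Part (i) of the lemma now gives $\E[S_0\Psi_s(S_0,N)]\le C\eta^{p-1}a^p$. On the other hand, $s\Psi_s(s,n)\ge|s|^p-n^p$. With (\ref{Nsmall}) this yields $a^p\le C\eta^{p-1}a^p$, which is impossible for large $R$.

So $a=0$ for all large $R$. By Lemma \ref{L:Doob}, $Z=0$ on $Q_{2R}$, and hence $Y=0$ on $Q_R$.
\end{proof}

\section{Merely integrable case}\label{S:L1}

The following example shows that the assumption $p>1$ cannot be dropped. Constructions of integrable families with prescribed linear regressions go back to Kingman \cite{K85,K86}, and no novelty is claimed for this one.

\begin{proposition}\label{P:L1}
Let $d\ge3$. For every $\kappa$ as in (\ref{kappa}) there is a harness $X$ that has finite support almost surely and equals $\delta_0$ with positive probability. The conclusion of Theorem \ref{T1} fails for this harness.
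\end{proposition}

\begin{proof}
We build a tree with finite generations $\mathcal N_0,\mathcal N_1,\dots$. Each node $\iota$ carries a finitely supported function $f_\iota$ and a weight $m_\iota>0$. Each node except the root also carries a marked site. The root has $f=\delta_0$ and $m=1$.

Suppose that $\mathcal N_n$ has been constructed, and let $t_n>0$. For every $\iota\in\mathcal N_n$ and every site $x$, other than the marked site of $\iota$, such that $y:=(Lf_\iota)(x)\ne0$, create a child $\iota'$ with marked site $x$ and
\[
f_{\iota'}=f_\iota-(y+t_n\operatorname{sgn}y)\,\delta_x,\qquad m_{\iota'}=m_\iota|y|/t_n .
\]
Then
\begin{equation}\label{pair}
f_{\iota'}=f_\iota\ \text{ off }x,\qquad m_\iota(Lf_\iota)(x)+m_{\iota'}(Lf_{\iota'})(x)=0 .
\end{equation}

Let $B_n(x)$ be the sum of $m_\iota|(Lf_\iota)(x)|$ over the nodes $\iota\in\mathcal N_n$ that are not marked at $x$. As $t_n\to\infty$,
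\[
\sum_{\iota\in\mathcal N_{n+1}}m_\iota\to0,\qquad\sum_{\iota\in\mathcal N_{n+1}}m_\iota|f_\iota|\to B_n,\qquad B_{n+1}\to PB_n .
\]
The supports stay in a fixed finite set, so the last two limits hold in $\ell^1(\Zd)$. Choose $t_n$ so that all three errors are at most $2^{-n}$. Then $B_{n+1}\le PB_n+E_n$, where $E_n\ge0$ and $\|E_n\|_1\le2^{-n}$. Since the walk is transient,
\[
\sum_nB_n(x)\le\sum_yG_{\Zd}(x,y)\Bigl(B_0(y)+\sum_nE_n(y)\Bigr)<\infty .
\]
Therefore $\sum_\iota m_\iota<\infty$, and $\sum_\iota m_\iota|f_\iota(x)|<\infty$ for every $x$.

Let $X=f_\iota$ with probability proportional to $m_\iota$. The values of $X$ are integrable. For a fixed $x$, the nodes with $(Lf_\iota)(x)\ne0$ split into the pairs (\ref{pair}), so (\ref{harness}) holds. Finally, $Y$ has finite support and is not almost surely zero. Neither part of Theorem \ref{T1} allows this.
\end{proof}

\section{Concluding observations}\label{S:end}

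\subsection{Quadratic harnesses on the lattice}

The processes of \cite{BW} have conditional variances that are quadratic in the neighbouring values. In higher dimensions no nonconstant polynomial of any degree can play this role.

\begin{corollary}
In the setting of Theorem \ref{T1}(i), the conditional law of $Y_x$ given $\F_{\{x\}^c}$ is $N(0,\sigma^2)$. If this conditional variance is a polynomial in finitely many of the other values (or increments), then $\sigma$ is nonrandom.
\end{corollary}

\begin{proof}
The $\sigma$-field $\F_{\{x\}^c}$ is generated by $\T$ and the values (or increments) of $X-h$ off $x$. Given $\T$, these are independent of $Y_x$. This proves the first claim.

For the second, we may assume that $\PP(\sigma>0)>0$. On $\{\sigma>0\}$, any finite linearly independent family of values (or increments) has a conditional density given $\T$. So the polynomial is constant on a set of positive Lebesgue measure, and hence it is constant.
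\end{proof}

\subsection{The endpoint $p=1$}

The gain $R^{-\gamma}$ in Proposition \ref{P:iso} disappears at $p=1$, and we do not classify harnesses that are merely integrable. The example of Section \ref{S:L1} needs transience and is not stationary. Two questions therefore remain open. Does Theorem \ref{T1} hold with $p=1$ for difference harnesses in the plane? Does it hold with $p=1$ for stationary harnesses?

\appendix
\section{Supplement on random walks}

The following estimates are standard. We indicate the proofs because $\kappa$ need not be symmetric.

\begin{lemma}\label{L:RW}
Let $\kappa$ satisfy (\ref{kappa}), let $R$ be large, and let $\Lambda=Q_{3R}$. Then
\[
\sum_xG_\Lambda(x,y)\le CR^2\quad\text{and}\quad G_\Lambda(y,y)\le C\log R\qquad(y\in\Lambda),
\]
and
\[
\sum_{x\in Q_R}G_\Lambda(x,y)\ge cR^2\qquad(y\in Q_{2R}).
\]
\end{lemma}

\begin{proof}
Let $(W_n)$ be the walk with step distribution $\kappa(-\,\cdot)$ started at $y$, and let $\tau$ be its exit time from $\Lambda$. By reversal of paths, $G_\Lambda(x,y)$ is the expected number of its visits to $x$ before $\tau$. The process $|W_n|_2^2-n\sum_x|x|_2^2\kappa(x)$ is a martingale, so $\E\tau\le CR^2$. This is the first bound.

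The $n$-step transition probabilities are at most $Cn^{-d/2}\le C/n$; see \cite[P7.6]{S}. For $n\ge R^2$, the Markov property at time $n-R^2$ gives $\PP(W_n=y,\ \tau>n)\le CR^{-2}\PP(\tau>n-R^2)$. Hence
\[
G_\Lambda(y,y)\le1+\sum_{1\le n<R^2}\frac Cn+CR^{-2}\,\E\tau\le C\log R .
\]

By Donsker's theorem and the compactness of $[-2,2]^d$, the event that $\tau>2R^2$ and $W_n\in Q_R$ for all $R^2\le n\le2R^2$ has probability at least $c$, uniformly in $y\in Q_{2R}$. This gives the last bound.
\end{proof}

We have also used that the walk is recurrent for $d=2$, and that $G_{\Zd}(x,y)\le G_{\Zd}(0,0)<\infty$ for $d\ge3$; see \cite{S}.

\begin{thebibliography}{99}

\bibitem{AP} Aru, J. and Powell, E. (2022). A characterisation of the continuum Gaussian free field in arbitrary dimensions. \emph{J. \'Ec. polytech. Math.} \textbf{9} 1101--1120.

\bibitem{AW} Aru, J. and Woessner, G. (2024). A martingale-type characterisation of the Gaussian free field and fractional Gaussian free fields. arXiv:2407.16261.

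\bibitem{BPR} Berestycki, N., Powell, E. and Ray, G. (2020). A characterisation of the Gaussian free field. \emph{Probab. Theory Related Fields} \textbf{176} 1259--1301.

\bibitem{BPR2} Berestycki, N., Powell, E. and Ray, G. (2021). $(1+\varepsilon)$ moments suffice to characterise the GFF. \emph{Electron. J. Probab.} \textbf{26}.

\bibitem{B95} Bryc, W. (1995). \emph{The Normal Distribution: Characterizations with Applications}. Lecture Notes in Statistics \textbf{100}. Springer, New York.

\bibitem{B01} Bryc, W. (2001). Stationary random fields with linear regressions. \emph{Ann. Probab.} \textbf{29} 504--519.

\bibitem{BMW} Bryc, W., Matysiak, W. and Weso{\l}owski, J. (2007). Quadratic harnesses, $q$-commutations, and orthogonal martingale polynomials. \emph{Trans. Amer. Math. Soc.} \textbf{359} 5449--5483.

\bibitem{BP} Bryc, W. and Pluci\'nska, A. (1985). A characterization of infinite Gaussian sequences by conditional moments. \emph{Sankhy\=a Ser. A} \textbf{47} 166--173.

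\bibitem{BW} Bryc, W. and Weso{\l}owski, J. (2010). Askey--Wilson polynomials, quadratic harnesses and martingales. \emph{Ann. Probab.} \textbf{38} 1221--1262.

\bibitem{FN} Ferrari, P. A. and Niederhauser, B. M. (2006). Harness processes and harmonic crystals. \emph{Stochastic Process. Appl.} \textbf{116} 939--956.

\bibitem{H} Hammersley, J. M. (1967). Harnesses. In \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.} \textbf{III} 89--117. Univ. California Press, Berkeley.

\bibitem{K85} Kingman, J. F. C. (1985). Random variables with unsymmetrical linear regressions. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{98} 355--365.

\bibitem{K86} Kingman, J. F. C. (1986). The construction of infinite collections of random variables with linear regressions. \emph{Adv. in Appl. Probab.} \textbf{18} (suppl.) 73--85.

\bibitem{MY} Mansuy, R. and Yor, M. (2005). Harnesses, L\'evy bridges and \emph{Monsieur Jourdain}. \emph{Stochastic Process. Appl.} \textbf{115} 329--338.

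\bibitem{S} Spitzer, F. (1976). \emph{Principles of Random Walk}, 2nd ed. Springer, New York.

\bibitem{W} Williams, D. (1973). Some basic theorems on harnesses. In \emph{Stochastic Analysis (a Tribute to the Memory of Rollo Davidson)} 349--363. Wiley, London.

\end{thebibliography}
\end{document}
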